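\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,geometry}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Rc}{\mathcal R}
\newcommand{\sa}{\sigma_\alpha}
\newcommand{\sbe}{\sigma_\beta}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

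\title[Long-time LDP for beating NLS]{Long-time resonant large deviations\\ for the beating NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study extreme waves of height $\eps^{1-\delta}$ for the beating NLS equation with Gaussian data of size $\eps$ on two Fourier modes. Grande proved a large deviations principle at times $\eps^{-\gamma}$ with $\gamma<\frac52(1-\delta)$, $\gamma\neq2(1-\delta)$. We extend it to all $\gamma<\max\{8(1-\delta),6-4\delta\}$ and compute the rate at the missing exponent. We also prove that the fattened tail persists forever, except possibly on a set of times of vanishing density. In particular, the principle holds for every $\gamma$ if $\eps$ avoids a set of finite logarithmic measure. For equal variances it holds uniformly over all real times.
\end{abstract}

\maketitle

\section{Introduction}

A random wave field of small typical amplitude occasionally produces a very high crest. This can happen because Fourier modes interfere constructively, or because the nonlinearity moves energy from one mode to another. Dematteis, Grafke and Vanden-Eijnden \cite{DGV} proposed to study such events through large deviations, which reduces the problem to finding the least unlikely initial datum that produces the crest.

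Grande \cite{G} gave a rigorous example in which the exchange of energy changes the exponential rate. For the beating NLS equation, the tail of the sup-norm first agrees with that of the linear flow, and becomes fatter once two resonant modes have had time to interact. That work leaves open what the rate is during the transition, and how long the new rate lasts. This paper answers the first question, and answers the second up to a sparse set of times.

\subsection{Statement of results}

The model, introduced in \cite{GV}, is
\begin{equation}\label{eq:beating}
\begin{cases}
i\pa_tu+\pa_x^2u=2\cos(2x)\,|u|^2u,\qquad x\in\T=\R/2\pi\mathbb Z,\\
u(0,x)=\eps\,(\alpha e^{ix}+\beta e^{-ix}).
\end{cases}
\end{equation}
Throughout, $\alpha$ and $\beta$ are independent centered complex Gaussians with
\[
\E|\alpha|^2=\sa^2\geq\sbe^2=\E|\beta|^2>0 .
\]
The solution $u_\eps$ is smooth and global, by conservation of mass and energy and the Gagliardo--Nirenberg inequality. We fix $z_0>0$ and $\delta\in(0,1)$, and set
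\[
p_\eps(t)=\P\Big(\sup_{x\in\T}|u_\eps(t,x)|\geq z_0\,\eps^{1-\delta}\Big).
\]
Theorem 1.1 of \cite{G} states that $\eps^{2\delta}\log p_\eps(c\eps^{-\gamma})$ tends to $-z_0^2/(\sa^2+\sbe^2)$ if $0\le\gamma<2(1-\delta)$, and to $-z_0^2/(2\sa^2)$ if $2(1-\delta)<\gamma<\frac52(1-\delta)$.

Let $q_\pm=\frac12(\sbe^{-2}\pm\sa^{-2})$. For $z>0$ and $\tau\in\R$ define
\begin{equation}\label{eq:rate}
\Ic(z,\tau)=\min_{z^2/2\le m\le z^2}\Big\{q_+m-q_-\Big[(z^2-m)\,|\sin 2m\tau|+z\sqrt{2m-z^2}\,|\cos2m\tau|\Big]\Big\}.
\end{equation}

\begin{thm}\label{thm:main}
Let
\[
\gamma_*=\max\{8(1-\delta),\,6-4\delta\}
\]
and $0<T_\eps\ll\eps^{-\gamma_*}$. Then
\begin{equation}\label{eq:uniform}
\lim_{\eps\to0}\ \sup_{|t|\le T_\eps}\Big|\eps^{2\delta}\log p_\eps(t)+\Ic\big(z_0,\eps^{2(1-\delta)}t\big)\Big|=0 .
\end{equation}
In particular, for every $c>0$,
\begin{equation}\label{eq:cases}
\lim_{\eps\to0}\eps^{2\delta}\log p_\eps(c\,\eps^{-\gamma})=
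\begin{cases}
-z_0^2/(\sa^2+\sbe^2)&\text{if }\ 0\le\gamma<2(1-\delta),\\[2pt]
-\Ic(z_0,c)&\text{if }\ \gamma=2(1-\delta),\\[2pt]
-z_0^2/(2\sa^2)&\text{if }\ 2(1-\delta)<\gamma<\gamma_*.
\end{cases}
\end{equation}
\end{thm}

The exponent $\gamma_*$ is more than three times $\frac52(1-\delta)$, and it stays above $2$ as $\delta\to1$. The second theorem places no upper bound on time.

\begin{thm}\label{thm:global}
The following statements hold.
\begin{enumerate}[(i)]
\item For any real times $t=t(\eps)$,
\[
-\frac{z_0^2}{\sa^2+\sbe^2}\le\liminf_{\eps\to0}\eps^{2\delta}\log p_\eps(t)\le\limsup_{\eps\to0}\eps^{2\delta}\log p_\eps(t)\le-\frac{z_0^2}{2\sa^2}.
\]
In particular, if $\sa=\sbe$ then \eqref{eq:uniform} holds with the supremum over all $t\in\R$.
\item For $\eta>0$ let
\[
E_{\eps,\eta}=\Big\{t\in\R\ :\ \Big|\eps^{2\delta}\log p_\eps(t)+\frac{z_0^2}{2\sa^2}\Big|>\eta\Big\}.
\]
There are $C_\eta,\eps_\eta>0$ such that, for all $\eps<\eps_\eta$ and all intervals $\Gamma\subset\R$,
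\begin{equation}\label{eq:sparse}
|E_{\eps,\eta}\cap\Gamma|\le C_\eta\big(\eps^{-2(1-\delta)}+\eps^{2(1-\delta)}|\Gamma|\big).
\end{equation}
\item For every $c>0$ and every $\gamma>2(1-\delta)$ there is a set $\Ec\subset(0,1)$ with $\int_\Ec d\eps/\eps<\infty$ such that
\[
\lim_{\eps\to0,\ \eps\notin\Ec}\eps^{2\delta}\log p_\eps(c\,\eps^{-\gamma})=-\frac{z_0^2}{2\sa^2}.
\]
\item For any closed intervals $\Gamma_\eps\subset\R$, bounded or not, of length at least $\pi z_0^{-2}\eps^{-2(1-\delta)}$,
\[
\lim_{\eps\to0}\eps^{2\delta}\log\P\Big(\sup_{t\in\Gamma_\eps}\sup_{x\in\T}|u_\eps(t,x)|\ge z_0\,\eps^{1-\delta}\Big)=-\frac{z_0^2}{2\sa^2}.
\]
\end{enumerate}
\end{thm}

\begin{rk}
The middle case of \eqref{eq:cases} settles the problem raised in \cite[Remark 1.2]{G}. The rate $\Ic$ is continuous, unlike the one-sided bound obtained there. If $\sa>\sbe$, it equals $z_0^2/(\sa^2+\sbe^2)$ at $\tau=0$ and tends to $z_0^2/(2\sa^2)$ as $\tau\to\infty$. The convergence is not monotone: the limiting value is attained exactly when $\cos(z_0^2\tau)=0$. See Corollary~\ref{cor:rate}. This initial transition also shows that the first term in \eqref{eq:sparse} is needed.
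\end{rk}

\begin{rk}
It is natural to conjecture that \eqref{eq:uniform} holds uniformly in $t\in\R$ also for $\sa>\sbe$. We do not prove this. What is missing is the sharp lower bound at every single time beyond the range of Theorem~\ref{thm:main}. We do not know that any exceptional time exists there, and we do not claim that $\gamma_*$ is optimal.
\end{rk}

\begin{rk}
Our two-mode formulas differ in two places from those in the arXiv version of \cite{G}. For \eqref{eq:beating} as written, the beating angle is half of the one in \cite[Proposition 2.4]{G}. Also, the sup-norm at time $t$ depends on the relative phase of $\alpha$ and $\beta$, and not only on their moduli. Neither point affects the two limits found in \cite{G}, but both enter \eqref{eq:rate}. We therefore derive everything directly from the equation.
\end{rk}

\subsection{Some background literature}

A large deviations principle (LDP) for the sup-norm of the weakly nonlinear cubic NLS equation was proved by Garrido, Grande, Kurianski and Staffilani \cite{GGKS}. Berti, Grande, Maspero and Staffilani \cite{BGMS} treated gravity water waves. Berforini D'Aquino and Grande \cite{BG} reached all polynomial times for the KdV equation, using its integrability. In these works the rate does not depend on time. Xu and Li \cite{XL} showed that the initial rate can break down for the cubic NLS equation with quasi-periodic data.

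For \eqref{eq:beating} we know of no LDP beyond that of \cite{G}. All exponents $\gamma$ are allowed in \cite[Remark 1.5]{G}, but only for the system truncated to two modes.

Several of our tools come from earlier work. The idea of finding one synchronized datum by a topological argument, and then a neighborhood of it by a Lipschitz estimate, is due to \cite{BGMS}. Measuring the Lipschitz constant in action-angle variables is an idea of \cite{BG}. The resonant quartic terms of \eqref{eq:beating} were computed in \cite{GV}. Normal forms to all orders around a periodic linear Schr\"odinger flow appear in \cite{Bam}, and our second normalization is a simple case of the rational normal forms of Bernier, Faou and Gr\'ebert \cite{BFG}. The use of mass and energy to trap a solution near ground states is classical \cite{W}.

\subsection{Strategy of proof}

We divide the solution by $\eps^{1-\delta}$, so that the nonlinearity has size $\nu=\eps^{2(1-\delta)}$. The speed of the LDP is $N=\eps^{-2\delta}$.

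\subsubsection{Confinement for all times}
The solution has only odd Fourier modes, and $\pm1$ are the lowest of these. Mass and energy therefore keep all other modes small forever. This gives the upper bounds. The sharp lower bound is reduced to showing that $|u_1(t)|\approx|u_{-1}(t)|$ for a set of nearly optimal data of volume $e^{-o(N)}$. That is a condition on one angle, the beating phase $\theta$.

\subsubsection{Regularity of the beating phase}
The speed of $\theta$ depends on the mass, so the intermediate value theorem gives a datum with the right phase at time $t$. Near suitable data we construct a normal form that conserves the two main actions to arbitrary order. The other modes then affect $\pa_t\theta$ by a constant plus $\O(\nu^4)$, and nearby orbits separate at an exponential rate $\O(\nu^3)$. The first fact is enough if $|t|\ll\nu^{-4}$, and the second if $|t|\ll N\nu^{-3}$. These are the two exponents in $\gamma_*$.

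\subsubsection{Dephasing}
At later times we have no information on the distribution of $\theta$. However, its speed is still given to leading order by the mass, which is exactly conserved and has a density. By Plancherel's theorem, the phases of different data can then cluster only rarely.

\subsection{Outline}
Section~\ref{sec:dynamics} contains the deterministic estimates. Section~\ref{sec:LDP} proves the bounds valid at every time and the LDP up to the resonant timescale. Section~\ref{sec:rate} computes the rate function. Section~\ref{sec:lower} proves the sharp lower bounds at long times and concludes.

\subsection{Notation}
We write $f\lesssim g$ or $f=\O(g)$ if $|f|\le Cg$ with $C$ independent of $\eps$ and of time, and $f\ll g$ if $f/g\to0$ as $\eps\to0$. The Lebesgue measure of a set $S$ is $|S|$. Fourier series are written $v=\sum v_ke^{ikx}$, and $\langle v,v'\rangle=\sum v_k\overline{v'_k}$. Our phase space is
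\[
Y=\Big\{v=\sum_{k\text{ odd}}v_ke^{ikx}\ :\ \norm v^2:=\sum k^2|v_k|^2<\infty\Big\}\subset L^\infty(\T).
\]
For a real function $F$ on $Y$ we put $\nabla F=(\pa F/\pa\bar v_k)_k$ and $X_F=-i\nabla F$. The Poisson bracket is $\{F,G\}=dF[X_G]$, extended bilinearly to complex functions.

\section{Normal form and approximate dynamics}\label{sec:dynamics}

Let $\nu=\eps^{2(1-\delta)}$. For $\xi=(a,b)\in\CC^2$, let $v(t;\xi)$ solve
\begin{equation}\label{eq:v}
i\pa_tv+\pa_x^2v=2\nu\cos(2x)|v|^2v,\qquad v(0)=ae^{ix}+be^{-ix}.
\end{equation}
Then $u_\eps(t)=\eps^{1-\delta}v(t;\xi_\eps)$ with $\xi_\eps=\eps^\delta(\alpha,\beta)$. The function $-v(t,x+\pi)$ solves the same Cauchy problem, so $v(t)\in Y$ for all $t$. The equation is $\pa_tv=X_H(v)$, where $H=H_2+\nu H_4$, $H_2=\norm v^2$ and
\[
H_4=\frac1{2\pi}\int_\T\cos(2x)|v|^4\,dx=\frac12\sum_{k_1+k_2-l_1-l_2=\pm2}v_{k_1}v_{k_2}\bar v_{l_1}\bar v_{l_2}.
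\]
Both $H$ and the mass $M=\sum|v_k|^2$ are conserved. We use the unitary coordinates
\[
y_\pm=\frac{v_1\pm v_{-1}}{\sqrt2},\qquad w=\sum_{|k|\ge3}v_ke^{ikx},
\]
and the quantities
\begin{gather*}
I_\pm=|y_\pm|^2,\qquad J=I_++I_-,\qquad K=I_+-I_-=2\Re(v_1\bar v_{-1}),\\
M_\perp=M-J,\qquad W=2\bar y_+y_-,\qquad L=\Re W=|v_1|^2-|v_{-1}|^2 .
\end{gather*}
Note that $|W|\le J$. If $w=0$, then $|v|^2=J+2\Re(v_1\bar v_{-1}e^{2ix})$, and hence
\begin{equation}\label{eq:two}
H_4=JK=I_+^2-I_-^2,\qquad\norm v_{L^\infty}^2=(|v_1|+|v_{-1}|)^2=J+\sqrt{J^2-L^2}.
\end{equation}

\subsection{Estimates for all times}

\begin{prop}\label{prop:global}
Fix $R>0$. Let $\nu$ be small, $|\xi|\le R$ and $m=|\xi|^2$. Then for all $t,s\in\R$, with constants depending only on $R$,
\begin{align}
\norm{v(t)}_{L^\infty}^2&=m+\sqrt{m^2-L(t)^2}+\O(\nu^{1/2}),\label{eq:sup}\\
m\norm{v(t)}_{L^\infty}^2&\ge m|a-b|^2-\O(\nu^{1/2}),\label{eq:onesided}\\
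W(t+s)&=e^{2i\nu ms}\,W(t)+\O(\nu^{3/2}+\nu^2|s|).\label{eq:rotation}
\end{align}
\end{prop}

\begin{proof}
We have $|H_4(v)|\le M\norm v_{L^\infty}^2\lesssim R^2\norm v^2$. For small $\nu$, conservation of $H$ thus gives $\norm{v(t)}\lesssim1$. Since $H_2=M$ at time zero,
\begin{equation}\label{eq:trap}
\tfrac89\norm{w(t)}^2\le\sum_k(k^2-1)|v_k(t)|^2=\nu\big[H_4(v(0))-H_4(v(t))\big]\lesssim\nu .
\end{equation}
Hence $J(t)=m+\O(\nu)$, and \eqref{eq:sup} follows from \eqref{eq:two}.

The bracket in \eqref{eq:trap} is nonnegative, so $mK(t)\le mK(0)+\O(\nu^{1/2})$. Moreover $|v(t,\pi/2)|^2=m-K(t)+\O(\nu^{1/2})$ and $m-K(0)=|a-b|^2$. This proves \eqref{eq:onesided}.

Expanding $i\pa_ty_\pm=y_\pm+\nu\,\pa H_4/\pa\bar y_\pm$ in powers of $w$, we find
\[
\pa_tW=2i\nu JW+\nu G+\O(\nu\norm w^2).
\]
Here $G$ is a finite linear combination of the monomials $y_\pm y_\pm\bar y_\pm\bar w_k$, with independent signs and $|k|\in\{3,5\}$, and of their conjugates. Each such monomial $g$ satisfies $g=\O(\nu^{1/2})$ and $\pa_tg=\pm i(k^2-1)g+\O(\nu)$. Therefore $G=\pa_t\widetilde G+\O(\nu)$ with $\widetilde G=\O(\nu^{1/2})$. The function $\widetilde W=W-\nu\widetilde G$ solves $\pa_t\widetilde W=2i\nu m\widetilde W+\O(\nu^2)$, which gives \eqref{eq:rotation}.
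\end{proof}

\subsection{Normal form near a two-mode torus}

We call $\xi^0\in\CC^2$ \emph{irrational} if its actions $I^0=(I_+^0,I_-^0)$ are positive and have an irrational ratio. Such points are dense. Fix one, fix $r\in\N$, and let
\[
\Uc_\rho=\{v\in Y:\ |I-I^0|<\rho,\ \norm w<\rho\}.
\]
All estimates in this subsection are meant on $\Uc_\rho$ and for $0<\nu<\rho$. The number $\rho>0$ will be decreased finitely many times. Like all constants, it depends on $\xi^0$ and $r$ but not on $\nu$.

We call a map $\Phi$ \emph{admissible} if it is a smooth symplectic diffeomorphism between open subsets of $Y$ containing $\Uc_\rho$, the first two differentials of $\Phi^{\pm1}$ are bounded, and
\[
\norm{\Phi^{\pm1}(v)-v}\lesssim\nu+\norm w^2 .
\]
We call a real function $\Rc$ a \emph{remainder} if
\[
\norm{X_\Rc}+\norm{dX_\Rc}_{Y\to Y}\lesssim(\nu+\norm w)^r .
\]
Admissible maps are closed under composition. If $\Rc$ is a remainder and $\Phi$ is admissible, then $\Rc\circ\Phi$ is a remainder, because $X_{\Rc\circ\Phi}=(d\Phi)^{-1}X_\Rc\circ\Phi$.

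\begin{thm}\label{thm:nf}
There is an admissible map $\Phi$ such that $H\circ\Phi=H_2+Z+\Rc$, where $\Rc$ is a remainder and
\begin{equation}\label{eq:Z}
Z=\nu K(J+2M_\perp)+\nu^2Z_0(I)+\nu^2\langle A(I)w,w\rangle+\nu Z_4(I,w).
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item $Z$ Poisson commutes with $I_+$, $I_-$, $M$ and $H_2$.
\item $A(I)$ is a direct sum of Hermitian $2\times2$ matrices acting on the pairs $(w_k,w_{-k})$.
\item The functions $Z_0$ and $Z_4$, the operator $A$ on $Y$, and the $Y$-valued map $\nabla_wZ_4$ are smooth. They and their derivatives are bounded uniformly in $\nu$.
\item $|\pa_IZ_4|\lesssim\norm w^4$ and $\norm{d_w\nabla_wZ_4}_{Y\to Y}\lesssim\norm w^2$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 1. A class of Hamiltonians.}
Write $y_{\pm1}=y_\pm$, and $y_k=w_k$ for $|k|\ge3$. The \emph{charge} of a monomial is $\ell=(\ell_+,\ell_-)$, where $\ell_\pm$ is the number of factors $y_\pm$ minus the number of factors $\bar y_\pm$. A \emph{block} is a polynomial
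\[
P=\sum_{|\sum k_i-\sum l_i|\le C}c_{k,l}\ y_{k_1}\cdots y_{k_p}\,\bar y_{l_1}\cdots\bar y_{l_p}
\]
with bounded coefficients, whose monomials all have the same charge $\ell$ and the same degree $d$ in $(w,\bar w)$. A monomial is \emph{resonant} if $\sum k_i^2=\sum l_i^2$, and a block is resonant if all its monomials are. The function $H_4$ is a finite sum of blocks.

Apply the algebra property of $H^1(\T)$ to $\sum|y_k|e^{ikx}$. It shows that $(\pa P/\pa\bar y_k)_k$ is a continuous polynomial map from $Y$ to $Y$. On bounded sets this map is $\O(\norm w^{(d-1)_+})$, and its differential is $\O(\norm w^{(d-2)_+})$. The product of two blocks is a block. Their bracket is the sum of two blocks, of degrees $d+d'$ and $d+d'-2$ in $w$; the coefficients stay bounded because the contracted index takes boundedly many values once the other indices are fixed. Both operations preserve resonance. Finally,
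\begin{equation}\label{eq:charge}
\{I_\pm,P\}=i\ell_\pm P,\qquad\{M,P\}=0 .
\end{equation}

A \emph{term} is a function $\nu^nf(I_+,I_-,M)P$, where $n\ge0$ is an integer, $P$ is a block, and $f$ is smooth near $(I_+^0,I_-^0,I_+^0+I_-^0)$. Its \emph{weight} is $3n+d$. Let $\Fc_j$ be the set of real finite sums of terms of weight at least $j$. We always write such a sum so that the conjugate of each term also occurs. The functions $I_\pm$ and $M$ commute with each other, so the rules above give
\begin{equation}\label{eq:weights}
\{\Fc_j,\Fc_{j'}\}\subset\Fc_{j+j'-2}.
\end{equation}
The elements of $\Fc_{3r+2}$ are remainders, since $3n+d\ge3r+2$ implies $n+(d-2)_+\ge r$.

Let $\chi\in\Fc_3$. Then $\norm{X_\chi}\lesssim\nu+\norm w^2$, and the derivatives of $X_\chi$ are bounded. Hence its flow $\Phi_\chi^s$ is admissible, uniformly for $|s|\le1$. If $\{F,\chi\}\in\Fc_0$, Taylor's formula in $s$ and \eqref{eq:weights} give the finite expansion
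\begin{equation}\label{eq:Lie}
F\circ\Phi^1_\chi=F+\{F,\chi\}+\tfrac12\{\{F,\chi\},\chi\}+\dots+\text{a remainder}.
\end{equation}

{\bf Step 2. Removal of the nonresonant monomials.}
Suppose that the Hamiltonian is $H_2+\sum_{n=1}^r\nu^nP_n$ plus a remainder, where each $P_n$ is a real finite sum of blocks. The bracket with $H_2$ multiplies a monomial by $i(\sum k_i^2-\sum l_i^2)$. Dividing by nonzero integers, we thus find a real finite sum of blocks $\chi_n$ such that $P_n+\{H_2,\chi_n\}$ is the resonant part of $P_n$. By \eqref{eq:Lie}, the flow of $\nu^n\chi_n$ replaces $P_n$ by its resonant part, and otherwise changes only higher powers of $\nu$. We do this for $n=1,\dots,r$.

The coefficient of $\nu$ is now the resonant part of $H_4$. Its part of degree $0$ in $w$ is $JK$, and it has no part of degree $1$. In degree $2$, resonance forces the two high modes to appear as $w_k\bar w_{\pm k}$. The minus sign would give $|k_1+k_2-l_1-l_2|\ge4$, so only $|w_k|^2$ occurs. There are four ways to place these two factors, and the total is $2KM_\perp$. Set
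\[
h=K(J+2M_\perp)=2M(I_+-I_-)-I_+^2+I_-^2 .
\]
We have reached a Hamiltonian of the form
\begin{equation}\label{eq:stage}
H_2+\nu(h+F)+\text{a remainder},\qquad F\in\Fc_3\text{ with resonant blocks}.
\end{equation}

{\bf Step 3. Removal of the charged terms.}
For a term $T$ of charge $\ell$, \eqref{eq:charge} gives
\[
\{h,T\}=i\,\omega_\ell\,T,\qquad\omega_\ell=2\ell_+(M-I_+)-2\ell_-(M-I_-).
\]
At the base point $\omega_\ell=2(\ell_+I_-^0-\ell_-I_+^0)$. This is nonzero for $\ell\ne0$, so $T/\omega_\ell$ is again a term.

Let $j\ge3$, and suppose that all terms of $F$ of weight less than $j$ have zero charge. Put $\chi=\sum iT/\omega_\ell\in\Fc_j$, where the sum runs over the terms of $F$ of weight $j$ and nonzero charge. Then $\{H_2,\chi\}=0$, and $\{h,\chi\}$ cancels these terms. By \eqref{eq:weights}, all the other brackets in the expansion \eqref{eq:Lie} of $h+F$ belong to $\Fc_{j+1}$. So the flow of $\chi$ preserves the form \eqref{eq:stage} and advances $j$ by one. After the step $j=3r+1$, we move all terms of higher weight to the remainder. Now $F$ has only terms of zero charge, and $Z=\nu(h+F)$ satisfies (i).

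{\bf Step 4. Structure of $Z$.}
A monomial of zero charge is a product of powers of $I_\pm$ and of equally many factors $w$ and $\bar w$. Thus $d$ is even. The terms of $F$ with $d\le2$ have $n\ge1$, since their weight is at least $3$. Those with $d=2$ involve only $w_k\bar w_{\pm k}$, by resonance. Expand each coefficient $f(I,J+M_\perp)$ in $M_\perp$ to first order, with Taylor remainder. This gives \eqref{eq:Z}, where $Z_4$ is a finite sum of functions $\nu^n\tilde f(I,M_\perp)\widetilde P(w)$ with $\tilde f$ smooth and $\widetilde P$ a block of degree at least $4$. The operator $A$ is Hermitian because $Z$ is real. The bounds (iii) and (iv) follow from Step 1.
\end{proof}

\subsection{The beating phase}

\begin{prop}\label{prop:phase}
Let $\xi^0$ be irrational and $n\in\N$. There are a closed ball $B_0$ centered at $\xi^0$ and a constant $C$ with the following property. For small $\nu$ there is a continuous function $\theta:[-\nu^{-n},\nu^{-n}]\times B_0\to\R$ such that
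\begin{align}
|L(t;\xi)|&\le C\big(|\cos\theta(t;\xi)|+\nu\big),\label{eq:Lcos}\\
\big|\theta(t;\xi)-2\nu t|\xi|^2\big|&\le C(1+\nu^2|t|),\label{eq:twist}\\
|\theta(t;\xi)-\theta(t;\xi')|&\le C(1+|t|)\,|\xi-\xi'|+C\nu^4|t|,\label{eq:lip1}\\
|\theta(t;\xi)-\theta(t;\xi')|&\le C\nu^{-6}e^{C\nu^3|t|}\,|\xi-\xi'|.\label{eq:lip2}
\end{align}
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:nf} with $r=n+9$. Take $B_0$ so small that $v(0)\in\Uc_{\rho/4}$ and each of $y_\pm(0)$ stays in a closed disc that omits the origin. Let $\hat v=\Phi^{-1}(v)$. Since $v\in C^1(\R;Y)$, $H$ is smooth on $Y$ and $\Phi$ is symplectic, $\hat v$ solves Hamilton's equations for $H\circ\Phi$. In this proof $y_\pm,I,J,K,M_\perp$ and $w$ are evaluated at $\hat v$.

{\bf Step 1. Stability.}
We have $\hat v(0)=v(0)+\O(\nu)$, so $\norm{w(0)}\le C_0\nu$ for some $C_0>0$. Consider the region
\begin{equation}\label{eq:region}
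|I-I^0|<\rho/2,\qquad\norm w<2C_0\nu .
\end{equation}
As long as $\hat v$ stays there, Theorem~\ref{thm:nf}(i) shows that the time derivatives of $I_\pm$, $M_\perp$ and $\norm w^2=H_2-J$ are $\O(\nu^r)$. So these quantities vary by $\O(\nu^9)$ for $|t|\le\nu^{-n}$. By continuity, \eqref{eq:region} holds on this whole interval, and $v=\hat v+\O(\nu)$ there.

{\bf Step 2. The phase.}
Write $y_\pm=\sqrt{I_\pm}\,e^{-i\phi_\pm}$, with $\phi_\pm\in\R$ continuous in $(t,\xi)$. At $t=0$ we can take $\phi_\pm$ bounded and Lipschitz in $\xi$, uniformly in $\nu$. The equations of motion are
\begin{equation}\label{eq:motion}
\begin{gathered}
\pa_tI=-\pa_\phi\Rc,\qquad\pa_t\phi_\pm=1+\pa_{I_\pm}(Z+\Rc),\\
i\pa_tw=\big(-\pa_x^2+2\nu K+\nu^2A(I)\big)w+\nu\nabla_wZ_4+\nabla_w\Rc .
\end{gathered}
\end{equation}
Set $\theta=\phi_+-\phi_-$. Then $W(\hat v)=2\sqrt{I_+I_-}\,e^{i\theta}$, which proves \eqref{eq:Lcos}. By \eqref{eq:Z} and \eqref{eq:region},
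\[
\pa_t\theta=2\nu(J+2M_\perp)+\nu^2(\pa_{I_+}-\pa_{I_-})Z_0(I)+\O(\nu^4).
\]
Let $\Omega(\xi)$ be the sum of the first two terms at $t=0$. It is uniformly Lipschitz in $\xi$, and $\Omega(\xi)=2\nu|\xi|^2+\O(\nu^2)$. Step 1 gives
\[
\theta(t;\xi)=\theta(0;\xi)+t\,\Omega(\xi)+\O(\nu^4|t|).
\]
This proves \eqref{eq:twist} and \eqref{eq:lip1}.

{\bf Step 3. Separation of orbits.}
Let $\Delta I,\Delta\phi,\Delta w$ be the differences between the solutions with data $\xi$ and $\xi'$, and let
\[
D=\nu^{-6}|\Delta I|+\nu^{-3}\norm{\Delta w}+|\Delta\phi| .
\]
The region \eqref{eq:region} is convex in $(I,\phi,w)$. On it, the terms of \eqref{eq:motion} that contain $\Rc$ have Lipschitz constant $\O(\nu^9)$. Since $Z$ does not depend on $\phi$,
\[
|\pa_t\Delta I|\lesssim\nu^9D,\qquad|\pa_t\Delta\phi|\lesssim|\Delta I|+\norm{\Delta w}+\nu^9D\lesssim\nu^3D .
\]
Let $\Lambda(t)=-\pa_x^2+2\nu K+\nu^2A(I)$, evaluated along the first solution. By parts (iii) and (iv) of Theorem~\ref{thm:nf},
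\[
\norm{(i\pa_t-\Lambda(t))\Delta w}\lesssim|\Delta I|+\nu^3\norm{\Delta w}+\nu^9D\lesssim\nu^6D .
\]
By part (ii), the propagator of $\Lambda(t)$ is unitary on each pair $(w_k,w_{-k})$, so it preserves the norm of $Y$. Duhamel's formula and the three estimates give $D(t)\le D(0)+C\nu^3|\int_0^tD(s)\,ds|$. As $D(0)\lesssim\nu^{-6}|\xi-\xi'|$, Gronwall's lemma yields \eqref{eq:lip2}.
\end{proof}

\section{Large deviations principle}\label{sec:LDP}

Let $N=\eps^{-2\delta}$ and
\[
Q(\xi)=\frac{|a|^2}{\sa^2}+\frac{|b|^2}{\sbe^2}\ \ge\ \frac{|\xi|^2}{\sa^2}.
\]
We have $p_\eps(t)=\P(\norm{v(t;\xi_\eps)}_{L^\infty}\ge z_0)$. The density of $\xi_\eps$ is $N^2(\pi\sa\sbe)^{-2}e^{-NQ}$, and $NQ(\xi_\eps)$ is a sum of two independent standard exponential variables. Thus, for small $\eps$, all $q\ge0$ and all bounded Borel sets $S\subset\CC^2$,
\begin{equation}\label{eq:gauss}
\P(Q(\xi_\eps)\ge q)=(1+Nq)\,e^{-Nq},\qquad\P(\xi_\eps\in S)\ge|S|\,e^{-N\sup_SQ}.
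\end{equation}

\subsection{Bounds at every time}

\begin{proof}[Proof of Theorem~\ref{thm:global}, (i) and (iv)]
{\bf Upper bounds.} Apply \eqref{eq:sup} with $R=z_0$. If $\sup_{t\in\R}\norm{v(t;\xi)}_{L^\infty}\ge z_0$, then $|\xi|^2\ge z_0^2/2-C\nu^{1/2}$. Hence \eqref{eq:gauss} gives
\begin{equation}\label{eq:upper}
\limsup_{\eps\to0}\eps^{2\delta}\log\P\Big(\sup_{t\in\R}\norm{v(t;\xi_\eps)}_{L^\infty}\ge z_0\Big)\le-\frac{z_0^2}{2\sa^2}.
\end{equation}

{\bf Lower bound in (i).} Let $z>z_0$. The point $\xi=z(\sa^2,-\sbe^2)/(\sa^2+\sbe^2)$ has $|a-b|=z$ and $Q=z^2/(\sa^2+\sbe^2)$. By \eqref{eq:onesided}, all data in a small fixed ball around it satisfy $\norm{v(t)}_{L^\infty}\ge z_0$ for all $t$, once $\nu$ is small. We apply \eqref{eq:gauss}, let $\eps\to0$, shrink the ball, and let $z\to z_0$. If $\sa=\sbe$, the two bounds coincide, and $\Ic(z_0,\cdot)\equiv z_0^2/(2\sa^2)$ by \eqref{eq:rate}.

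{\bf Lower bound in (iv).} Let $a>z_0/\sqrt2$, and take a small closed ball around $(a,0)$ on which $2m>z_0^2$. The interval $\Gamma_\eps$ contains some $[t_0,t_0+\pi/(\nu z_0^2)]$. For each $\xi$ in the ball, the angle $2\nu ms$ increases by more than $\pi$ as $s$ runs over $[0,\pi/(\nu z_0^2)]$. By \eqref{eq:rotation}, $L(t_0+s)=\O(\nu)$ for some such $s$. At this time $\norm v_{L^\infty}^2=2m+\O(\nu^{1/2})>z_0^2$. We conclude by \eqref{eq:gauss} as before.
\end{proof}

\subsection{Sub-resonant and resonant timescales}

For $\xi\in\CC^2$ let $m=|\xi|^2$ and $W_0=(\bar a+\bar b)(a-b)$, the initial value of $W$. Define
\[
S_\tau(\xi)=m+\sqrt{m^2-\big(\Re(e^{2im\tau}W_0)\big)^2}.
\]
In Section~\ref{sec:rate}, which is independent of the rest of the paper, we show that $\Ic$ is continuous and that
\begin{equation}\label{eq:var}
\Ic(z,\tau)=\min\{Q(\xi):\ S_\tau(\xi)\ge z^2\}.
\end{equation}

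\begin{prop}\label{prop:finite}
Suppose that $\nu t\to\tau\in\R$ along a sequence $\eps\to0$. Then $\eps^{2\delta}\log p_\eps(t)\to-\Ic(z_0,\tau)$.
\end{prop}

\begin{proof}
By \eqref{eq:sup} and \eqref{eq:rotation}, $\norm{v(t;\xi)}_{L^\infty}^2\to S_\tau(\xi)$ uniformly on bounded sets.

Let $0<z<z_0$. The set $\{Q<\Ic(z,\tau)\}$ is bounded, and $S_\tau<z^2$ on it. So for small $\eps$ it contains no datum with $\norm{v(t)}_{L^\infty}\ge z_0$. By \eqref{eq:gauss}, the upper limit is at most $-\Ic(z,\tau)$.

Let $z>z_0$, and take a minimizer in \eqref{eq:var}. On a small closed ball around it $S_\tau>z_0^2$, and so $\norm{v(t)}_{L^\infty}\ge z_0$ for small $\eps$. Using \eqref{eq:gauss} and shrinking the ball, we see that the lower limit is at least $-\Ic(z,\tau)$. Now let $z\to z_0$ in both bounds.
\end{proof}

\section{Analysis of the variational problem}\label{sec:rate}

\begin{lem}
The function $\Ic$ defined in \eqref{eq:rate} is continuous and satisfies \eqref{eq:var}.
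\end{lem}

\begin{proof}
After the substitution $m=z^2s$, the minimum in \eqref{eq:rate} is taken over the fixed interval $[\frac12,1]$. This gives continuity. Denote the expression in braces by $\varphi(m)$, and let $d_m=z\sqrt{2m-z^2}$.

For fixed $m$, the number $\zeta_1+i\zeta_2=e^{2im\tau}W_0$ ranges over the closed disc of radius $m$, and
\[
Q=q_+m-q_-\Re W_0=q_+m-q_-(\zeta_1\cos2m\tau+\zeta_2\sin2m\tau).
\]
The constraint $S_\tau\ge z^2$ forces $m\ge z^2/2$. For $z^2/2\le m\le z^2$ it is equivalent to $|\zeta_1|\le d_m$. The four points $(\pm d_m,\pm(z^2-m))$ lie on the boundary of the disc and satisfy the constraint. At one of them $Q=\varphi(m)$. So the value $\Ic(z,\tau)$ is attained by $Q$ under the constraint.

Conversely, let $S_\tau(\xi)\ge z^2$. Suppose first that $m\le z^2$ and $d_m\le m|\cos2m\tau|$. The function
\[
s\mapsto s\,|\cos2m\tau|+\sqrt{m^2-s^2}\,|\sin2m\tau|
\]
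increases on $[0,m|\cos2m\tau|]$. Since $|\zeta_1|\le d_m$, we get $Q(\xi)\ge\varphi(m)$.

In all other cases there is $m'\in[z^2/2,\min\{m,z^2\}]$ with $d_{m'}=m'|\cos2m'\tau|$. This follows from the intermediate value theorem, because $d_{z^2/2}=0$ and $d_{z^2}=z^2$. Then $z^2-m'=m'|\sin2m'\tau|$, and therefore
\[
\varphi(m')=(q_+-q_-)\,m'\le m/\sa^2\le Q(\xi).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:rate}
We have $\Ic(z,0)=z^2/(\sa^2+\sbe^2)$. For $\tau\neq0$,
\begin{equation}\label{eq:ratebounds}
\frac{z^2}{2\sa^2}\le\Ic(z,\tau)\le\frac{z^2+\pi/|\tau|}{2\sa^2}.
\end{equation}
If $\sa>\sbe$, equality holds on the left if and only if $\cos(z^2\tau)=0$.
\end{cor}

\begin{proof}
Since $S_0=(|a|+|b|)^2$, the first claim is the Cauchy--Schwarz inequality. The left inequality in \eqref{eq:ratebounds} follows from $S_\tau\le2m\le2\sa^2Q$. For the right one, take $\xi=(\sqrt m,0)$ with $\cos2m\tau=0$ and $z^2\le2m\le z^2+\pi/|\tau|$. If $\sa>\sbe$, equality on the left requires $b=0$ and $m=z^2/2$. Such a point satisfies the constraint exactly when $\cos(z^2\tau)=0$.
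\end{proof}

\section{Lower bounds for Gaussian integrals}\label{sec:lower}

Fix $\eta>0$. Taking a center $(a,0)$ with $a$ slightly larger than $z_0/\sqrt2$, we find a closed ball $B\subset\CC^2$ and numbers $\lambda_0>1$, $\kappa>0$ such that
\[
Q\le\frac{z_0^2}{2\sa^2}+\frac\eta2\quad\text{and}\quad2|\xi|^2\ge\lambda_0^2z_0^2+2\kappa\qquad\text{on }B .
\]
Define
\[
G_\nu(t)=\{\xi\in B:\ |L(t;\xi)|\le\kappa\}.
\]
The next lemma reduces the problem to a bound on the volume of this set. The parameter $\lambda$ is needed only for Theorem~\ref{thm:global}(iii).

\begin{lem}\label{lem:volume}
For small $\eps$, all $t\in\R$ and all $\lambda\in[1,\lambda_0]$,
\[
(\lambda\eps)^{2\delta}\log p_{\lambda\eps}(t)\ge-\frac{z_0^2}{2\sa^2}-\frac\eta2+(\lambda\eps)^{2\delta}\log\big(\lambda^{-4}|G_\nu(t)|\big),\qquad\nu=\eps^{2(1-\delta)} .
\]
\end{lem}

\begin{proof}
On $G_\nu(t)$, \eqref{eq:sup} gives $\norm{v(t)}_{L^\infty}^2\ge2|\xi|^2-\kappa-\O(\nu^{1/2})\ge\lambda_0^2z_0^2$. Since $u_{\lambda\eps}(t)=\eps^{1-\delta}v(t;\lambda\xi_\eps)$, we obtain from \eqref{eq:gauss} that
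\[
p_{\lambda\eps}(t)\ge\P\big(\xi_\eps\in\lambda^{-1}G_\nu(t)\big)\ge\lambda^{-4}|G_\nu(t)|\exp\big(-N\lambda^{-2}\sup_BQ\big).
\]
Take logarithms and use $\lambda^{2\delta-2}\le1$.
\end{proof}

\subsection{Super-resonant timescales}

\begin{prop}\label{prop:super}
Suppose that $\nu^{-1}\ll|t|\ll\eps^{-\gamma_*}$ along a sequence $\eps\to0$. Then $|G_\nu(t)|\ge e^{-o(N)}$.
\end{prop}

\begin{proof}
Choose an irrational point $\xi^0$ in the interior of $B$, and $n$ with $2(1-\delta)n\ge\gamma_*$. Let $B_0$, $C$ and $\theta$ be as in Proposition~\ref{prop:phase}. We may assume that $B_0\subset B$. Fix two points $\xi',\xi''$ with $|\xi'|\ne|\xi''|$ in the concentric ball of half the radius. By \eqref{eq:twist},
\[
|\theta(t;\xi')-\theta(t;\xi'')|\ge2\nu|t|\,\big||\xi'|^2-|\xi''|^2\big|-2C(1+\nu^2|t|)\longrightarrow\infty .
\]
So for small $\eps$ the segment $[\xi',\xi'']$ contains a point $\xi^*$ with $\cos\theta(t;\xi^*)=0$.

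If $\delta\le\frac12$, then $\eps^{-\gamma_*}=\nu^{-4}$, so $\nu^4|t|\to0$. In this case put $\varrho=\nu^4$ and use \eqref{eq:lip1}. If $\delta>\frac12$, then $\eps^{-\gamma_*}=N\nu^{-3}$, so $\nu^3|t|=o(N)$. In this case put $\varrho=\nu^7e^{-C\nu^3|t|}$ and use \eqref{eq:lip2}. In both cases $\log(1/\varrho)=o(N)$ and
\[
\sup_{|\xi-\xi^*|\le\varrho}|\theta(t;\xi)-\theta(t;\xi^*)|\longrightarrow0 .
\]
By \eqref{eq:Lcos}, $G_\nu(t)$ contains the ball of radius $\varrho$ around $\xi^*$ once $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that the expression inside the supremum in \eqref{eq:uniform} tends to zero along any sequence $\eps\to0$, $|t|\le T_\eps$, for which $\nu t$ has a limit $\tau\in[-\infty,\infty]$. If $\tau$ is finite, this follows from Proposition~\ref{prop:finite} and the continuity of $\Ic$.

If $\tau$ is infinite, then $\Ic(z_0,\nu t)\to z_0^2/(2\sa^2)$ by \eqref{eq:ratebounds}. The upper bound for $p_\eps(t)$ is \eqref{eq:upper}. The lower bound follows from Lemma~\ref{lem:volume} with $\lambda=1$ and Proposition~\ref{prop:super}, since $\eta$ is arbitrary. Finally, \eqref{eq:cases} follows from \eqref{eq:uniform} and Corollary~\ref{cor:rate}.
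\end{proof}

\subsection{Arbitrary timescales}

The following estimate uses only Proposition~\ref{prop:global}.

\begin{prop}\label{prop:dephasing}
There are $c_1,C>0$ such that, for small $\nu$ and every interval $\Gamma\subset\R$,
\[
\big|\{t\in\Gamma:\ |G_\nu(t)|<c_1\}\big|\le C\,(\nu^{-1}+\nu|\Gamma|).
\]
\end{prop}

\begin{proof}
Let $R=\max_B|\xi|$ and $\kappa'=\kappa/(2R^2)\in(0,1)$. Fix $t_0\in\R$ and write $W(t_0;\xi)=|W(t_0;\xi)|\,e^{i\vartheta(\xi)}$ with $\vartheta$ a Borel function. By \eqref{eq:rotation} there is $c_0>0$, independent of $t_0$, such that for small $\nu$
\begin{equation}\label{eq:window}
|L(t_0+s;\xi)|\le R^2\big|\cos\big(\vartheta(\xi)+2\nu s|\xi|^2\big)\big|+\frac\kappa2,\qquad0\le s\le c_0\nu^{-2},\quad\xi\in B .
\end{equation}
Consider the trigonometric polynomial
\[
\psi(x)=\sin^{2k}x-(1-\kappa'^2)^k=\sum_{|j|\le2k}\psi_je^{ijx}.
\]
The mean of $\sin^{2k}$ is $4^{-k}\binom{2k}k\ge(2k+1)^{-1}$, so we can fix $k$ with $\psi_0>0$. We have $\psi\le1$ everywhere, and $\psi\le0$ where $|\cos x|\ge\kappa'$. Hence, for $s$ as in \eqref{eq:window},
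\[
|G_\nu(t_0+s)|\ge\int_B\psi\big(\vartheta(\xi)+2\nu s|\xi|^2\big)\,d\xi=\psi_0|B|+\Psi(s),
\]
where
\[
\Psi(s)=\sum_{0<|j|\le2k}\psi_j\int_0^{R^2}e^{2ij\nu sm}g_j(m)\,dm
\]
and $g_j(m)\,dm$ is the image of the measure $\mathbf 1_B\,e^{ij\vartheta}d\xi$ under $\xi\mapsto|\xi|^2$. The image of Lebesgue measure on $\CC^2$ is $\pi^2m\,dm$. So $|g_j|\le\pi^2R^2$, whatever the function $\vartheta$ is. By Plancherel's theorem,
\[
\int_\R|\Psi(s)|^2\,ds\lesssim\nu^{-1}
\]
uniformly in $t_0$. Put $c_1=\psi_0|B|/2$. By Chebyshev's inequality, the times $t\in[t_0,t_0+c_0\nu^{-2}]$ with $|G_\nu(t)|<c_1$ form a set of measure $\O(\nu^{-1})$. It remains to cover $\Gamma$ by at most $1+\nu^2|\Gamma|/c_0$ such intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}, (ii) and (iii)]
By \eqref{eq:upper} and Lemma~\ref{lem:volume}, for small $\eps$ we have
\begin{equation}\label{eq:inclusion}
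E_{\lambda\eps,\eta}\subset\{t\in\R:\ |G_\nu(t)|<c_1\}\qquad\text{for all }\lambda\in[1,\lambda_0].
\end{equation}
Taking $\lambda=1$ and applying Proposition~\ref{prop:dephasing} proves (ii).

For (iii), let $\Ec_\eta=\{\eps\in(0,1):c\,\eps^{-\gamma}\in E_{\eps,\eta}\}$ and $\eps_j=\lambda_0^{-j}$. As $\eps$ runs over $[\eps_j,\lambda_0\eps_j]$, the time $t=c\,\eps^{-\gamma}$ runs over $[c\lambda_0^{-\gamma}\eps_j^{-\gamma},c\,\eps_j^{-\gamma}]$, and $|d\eps|/\eps=|dt|/(\gamma t)$. We apply \eqref{eq:inclusion} and Proposition~\ref{prop:dephasing} with $\nu=\eps_j^{2(1-\delta)}$. For large $j$ they give
\[
\int_{\Ec_\eta\cap[\eps_j,\lambda_0\eps_j]}\frac{d\eps}\eps\lesssim\eps_j^{\gamma-2(1-\delta)}+\eps_j^{2(1-\delta)} .
\]
Both exponents are positive, so $\int_{\Ec_\eta}d\eps/\eps<\infty$ for every $\eta>0$. For each $k\in\N$ choose $s_k>0$ such that the integral of $d\eps/\eps$ over $\Ec_{1/k}\cap(0,s_k)$ is at most $2^{-k}$. The set $\Ec=\bigcup_k\big(\Ec_{1/k}\cap(0,s_k)\big)$ then has finite logarithmic measure. If $\eps\notin\Ec$ and $\eps<s_k$, then $\eps^{2\delta}\log p_\eps(c\,\eps^{-\gamma})$ is within $1/k$ of $-z_0^2/(2\sa^2)$. This proves (iii).
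\end{proof}

\end{document}
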